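# A log-squared law for the exit of trajectories after selectivity in a symmetric potential energy surface with a post-transition-state bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fate of trajectories after selectivity on a symmetric potential energy surface with two sequential index-1 saddles and two wells. This question has been examined numerically over a fixed time window. We prove results that hold for all times when the energy $E$ is slightly above the upper saddle. The shortest time from a well to the exit is $\ln^2(1/E)/(12\pi)+O(\ln(1/E))$. The ratio of trajectories that exit is exactly zero before this time. It is at least of order $E$ soon afterwards, and it needs a time of order at least $1/E$ to become macroscopic. A fraction of the incoming trajectories that is bounded below independently of $E$ selects a well after the same minimal delay. The constant $1/(12\pi)$ comes from a four-step cycle of the return map near a homoclinic orbit.

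## I. Introduction

We consider a two degree-of-freedom Hamiltonian system whose potential energy surface (PES) has an upper index-1 saddle, a lower index-1 saddle and two symmetric wells. The upper saddle is the only entrance and the only exit. Surfaces of this kind model organic reactions with a post-transition-state bifurcation [1]. The first well that an incoming trajectory reaches determines the *selectivity*.

For the symmetric PES of Section II, the phase space mechanism of selectivity was described in [2, 3], and the periodic orbit dividing surfaces were studied further in [4]. Haigh, Katsanikas, Agaoglou and Wiggins [5] asked what happens *after* selectivity. They followed an ensemble from the border of the top well for six time units, at energies up to $0.65$. They recorded the ratios of trajectories in the wells, in the channel and past the exit, and found a low energy regime and a high energy regime. All of these studies are numerical. We know of no theorem on the time needed to exit from this PES.

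Here we determine that time as $E\to0^+$, with its sharp constant, and we bound the exit ratio for all times. One passage near the upper saddle takes a time of order $\ln(1/E)$. We show that a trajectory needs of order $\ln(1/E)$ such passages to travel between a well and the exit. No fixed time window can therefore capture the exit near threshold.

Our analysis uses an orbit homoclinic to the upper saddle. The return map near such an orbit is due to Lerman [6] and to Mielke, Holmes and O'Reilly [7]. Its relation to one-dimensional scattering was developed by Grotta Ragazzo [8]. Addas-Zanata and Grotta Ragazzo [9] showed that, for suitable parameters, this map modulo its scaling symmetry has attracting cycles that carry orbits away from the homoclinic orbit. We borrow that idea, as well as the monotone envelope from the rotation theory of circle maps [10].

These local theories do not determine the time of travel between the exit and a well. We show that the present PES has such a cycle and that no trajectory moves away faster. We also show that the cycle captures a definite fraction of the incoming flux and carries it all the way to the wells. Every decimal below is the value of, or a bound for, an explicit expression. No trajectory is integrated numerically.

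Section II gives the model. Section III derives the return map with explicit error bounds. Section IV states and proves the main theorem, and Section V contains the conclusions.

## II. Model

The Hamiltonian of [2–5] is

$$H=\frac{p_x^2+p_y^2}{2}+V,\qquad V=\frac83x^3-4x^2+\frac{y^2}{2}+xy^2(y^2-2).\tag{1}$$

The upper saddle is the origin and has energy $0$. The lower saddle is $(1,0)$, and the minima are near $(1.107,\pm0.880)$. We put

$$U=\tfrac83x^3-4x^2,\quad F=y^2(2-y^2),\quad g=4x(1-y^2),\quad Z=y-ip_y,$$

and call $r=|Z|$ the *amplitude*. Hamilton's equations and the relation $H=E$ become

$$\ddot x=8x(1-x)+F,\qquad \dot Z=iZ-ig\operatorname{Re}Z,\tag{2}$$

$$p_x^2+r^2+2U(x)-2xF=2E.\tag{3}$$

Since $d(r^2)/dt=2gyp_y$, we have

$$\left|\frac{d}{dt}\ln r\right|\le\frac{|g|}{2}.\tag{4}$$

The system is invariant under time reversal and under $Z\mapsto-Z$. We take $E\ge0$ and follow trajectories only while $x\ge0$. There $V\ge U-x+y^2/2$, so this part of the energy surface is compact.

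## III. The homoclinic orbit and the return map

At $E=0$ the axis $y=0$ carries the homoclinic orbit $x_0(t)=\frac32\operatorname{sech}^2(\sqrt2\,t)$. Let $g_0=4x_0$, so that $\int_0^\infty g_0\,dt=3\sqrt2$.

**Lemma 1.** *There are constants $\alpha=40.202\ldots$ and $\chi\in(-2.801,-2.797)$ with the following property. Let $Z_0$ solve the second equation of (2) with $g=g_0$. Put $\gamma_\pm=-\pi/4\pm\chi/2$ and $\zeta_\pm=\lim_{t\to\pm\infty}e^{-i(t+\gamma_\pm)}Z_0(t)$. Then*

$$\zeta_+=S\zeta_-:=\alpha\operatorname{Re}\zeta_-+i\alpha^{-1}\operatorname{Im}\zeta_-,$$

*and at $t=0$ this solution has $2yp_y=\alpha(\operatorname{Re}\zeta_-)^2-\alpha^{-1}(\operatorname{Im}\zeta_-)^2$.*

*Proof.* The equation is $\ddot y+y=6\operatorname{sech}^2(\sqrt2\,t)\,y$. Let $k=1/\sqrt2$ and $\nu=\sqrt{11}/2$. By [11, §25, Problem 4], it has a solution asymptotic to $e^{it}$ at $+\infty$ and to $\mathcal T^{-1}e^{it}-iBe^{-it}$ at $-\infty$, where

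$$\mathcal T=\frac{\Gamma(\frac12+i\nu-ik)\,\Gamma(\frac12-i\nu-ik)}{\Gamma(-ik)\,\Gamma(1-ik)},\qquad B=\frac{\cosh\pi\nu}{\sinh\pi k},\qquad|\mathcal T|^{-2}=1+B^2.$$

Let $\chi=\arg\mathcal T$. Taking real parts of the multiples of this solution gives $\zeta_-=\sqrt{1+B^2}\,\zeta_+-B\bar\zeta_+$. Hence $\alpha=B+\sqrt{1+B^2}$, with $B=20.088\ldots$. Also,

$$\chi=\arg\Gamma(\tfrac12+i(\nu-k))-\arg\Gamma(\tfrac12+i(\nu+k))+2\arg\Gamma(1+ik)-\tfrac\pi2.$$

To four decimals the three arguments are $-0.9511$, $-0.3111$ and $-0.2939$.

The constant Wronskian of $y(-t)$ and $y(t)$ equals $2yp_y$ at $t=0$ and $\operatorname{Re}(\zeta_-\zeta_+)$ at infinity. This gives the last assertion. ∎

A *left turning point* is a point with $p_x=0$ and $0<x<1/2$. A *right turning point* has $p_x=0$ and $x$ near $3/2$. A *left end* is a left turning point or a point with $x=0$. For small amplitudes, (3) shows that a left end is a turning point exactly when $r^2>2E$.

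A *lap* is a piece of trajectory that runs from a left end, through one right turning point, to the next left end. On a lap we put $t=0$ at the right turning point, and we extend $g$ by zero outside the lap.

**Lemma 2.** *If $E$ and $r>0$ are small, the trajectory moves in laps, and $\|g-g_0\|_{L^1}\to0$ as $E,r\to0$. In particular, $r$ varies by a factor at most $70$ during a lap.*

*Proof.* While $r$ is small, (3) keeps $(x,p_x)$ near the homoclinic orbit. Fix a small $x_1>0$. On the part $x\ge x_1$ we use continuous dependence on initial conditions.

On each monotone part with $0\le x\le x_1$ we have $\ddot x\ge4x+F$ and $|p_x|\le3x_1$. Hence $\int(4x+F)\,dt\le3x_1$. By (4), $r$ changes by a bounded factor and so remains small. The bound on $\int F\,dt$ shows that this part lasts a finite time, because $y$ oscillates with amplitude bounded below.

Letting $x_1\to0$ gives the convergence. The last assertion follows from (4) and $e^{3\sqrt2}<70$. ∎

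To follow trajectories out to the wells we need an explicit version of Lemma 2. At a left turning point with $x=a$ we define

$$\kappa=\frac{r^2}{a},\qquad\hat\tau=\frac1{4\sqrt2}\ln\frac{1152}{r^2-2E},\qquad u=-2\hat\tau-\chi,\qquad\zeta=e^{-i(\hat\tau+\gamma_+)}Z.$$

We write $\psi\in(-\pi/2,\pi/2]$ for $\arg\zeta$ modulo $\pi$. Equation (3) reads

$$8a^2(1-\tfrac23a)+2aF=r^2-2E,\tag{5}$$

with $0\le F\le2r^2$ when $r\le1$. It follows that, if $10^5E\le r^2\le10^{-4}$,

$$2.82\,r\le\kappa\le2.85\,r,\qquad\Big|u+\chi-\frac1{\sqrt2}\ln\frac r{24\sqrt2}\Big|\le10^{-5}.\tag{6}$$

**Lemma 3.** *From a left turning point with $\kappa\le0.026$ the trajectory reaches a right turning point $x=b\ge1.4999$. It does so after a time $\hat\tau+\delta$, where*

$$|\delta|\le0.3\,\kappa\hat\tau,\qquad\int_{-\infty}^0|g-g_0|\,dt\le1.75\,\kappa.$$

*The same holds backward in time.*

*Proof.* Let $r_0$ be the initial amplitude. By (5), $a\le\kappa/7.98$ and $r_0^2\le0.00326\kappa$. Assume for now that

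$$0\le F\le r_0^2(2.2+100x).\tag{7}$$

Regard $F$ as a function of $x$, and let $\bar F(x)$ be its mean over $[a,x]$. Integrating (2) gives

$$p_x^2=2(x^2-a^2)\left[\tfrac83(\tfrac32-x)+Q(x)\right],\qquad Q=\frac{\bar F-\frac83a^2}{x+a},$$

$$-\frac{0.34\,r_0^2}{x+a}\le Q\le r_0^2\Big(\frac{2.2}{x+a}+50\Big).$$

So $x$ increases to a nondegenerate turning point $b$ with $b-\frac32=\frac38Q(b)\in[-0.09r_0^2,\,19.4r_0^2]$. Moreover,

$$p_x^2=\tfrac{16}3(x^2-a^2)(b-x)(1+h),\qquad h=\frac38\,\frac{Q(x)-Q(b)}{b-x}.$$

For $x\le3/4$ we have

$$|h|\le\frac38\left[\frac{2.2\,r_0^2}{2a(b-a)}+\frac{52\,r_0^2}{b-3/4}\right]\le0.37\kappa.$$

For $x\ge3/4$, the formula $\bar F'=(F-\bar F)/(x-a)$ gives $|Q'|\le210r_0^2$, and the same bound on $h$ follows. Thus $|(1+h)^{-1/2}-1|\le0.187\kappa$.

Compare $x$ with $x_b(t)=b\operatorname{sech}^2(\sqrt{4b/3}\,t)$. Along $x_b$ we have $4x\,dt=dm:=\sqrt{3/(b-x)}\,dx$, a measure of mass at most $4.245$. Along the trajectory,

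$$4x\,dt=(1+h)^{-1/2}\omega\,dm,$$

where $\omega=x/\sqrt{x^2-a^2}$ for $x>a$ and $\omega=0$ for $x<a$. Split at $a$ and at $3/4$, and use $\int_a^\infty(\omega-1)\,dx=a$. This gives

$$\int|\omega-1|\,dm\le3.44a\le0.432\kappa,\qquad\int\big|(1+h)^{-1/2}\omega-1\big|\,dm\le1.23\kappa.\tag{8}$$

By (4), (8) and convexity,

$$r^2\le r_0^2\exp(4.245\,x/b+1.23\kappa)\le r_0^2(1.04+48x).$$

This justifies (7). Indeed, suppose that $2r^2$ first reaches the right side of (7) at some time before the turning point. Replace $F$ by zero after that time. The estimates above use only (7), so they apply and give a strictly smaller bound at that time, a contradiction.

The $L^1$ distance between two monotone functions equals the $L^1$ distance between their inverses. Hence (8) gives $4\int|x-x_b|\,dt\le1.23\kappa$, with $x$ extended by zero. We also have

$$4\int|x_b-x_0|\,dt\le4.26\,|b-\tfrac32|\le0.28\kappa,\qquad\int4xy^2\,dt\le r_0^2\,e^{\int4x\,dt}\le0.24\kappa.$$

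The sum of these three bounds is $1.75\kappa$.

Up to a relative error $0.187\kappa$, the travel time is

$$\sqrt{\frac3{16b}}\left[\operatorname{arccosh}\frac ba+\int_0^b\omega\,\frac{(1-x/b)^{-1/2}-1}{x}\,dx\right].$$

The integral equals $\ln4$ when $\omega$ is replaced by $1$. The fraction in it is at most $(3b)^{-1/2}dm/dx$. By (8), the bracket is therefore within $0.21\kappa$ of $\ln(8b/a)$. By (5), it is within $0.51\kappa$ of $2\sqrt2\,\hat\tau$. Since $\hat\tau\ge2.9$, the bound on $\delta$ follows. ∎

For a lap that starts as in Lemma 3, we put

$$\zeta_-=e^{i(\delta-u)}\zeta,\qquad\theta=u-\psi-\delta,\qquad\rho=|S\zeta_-|.$$

Thus $\zeta_-=\pm re^{-i\theta}$. Primes refer to the end of the lap, and $\delta'$ is the time error of its second half.

**Lemma 4.** *Suppose that $\kappa\le0.026$.*

*(a) At the right turning point, $2yp_y\ge r^2(\alpha\cos^2\theta-\alpha^{-1}-256\kappa)$.*

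*(b) If the lap ends at a left turning point with $\kappa'\le0.026$, then*

$$\zeta'=e^{i\delta'}(S\zeta_-+\Delta),\qquad|\Delta|\le128\,r\big[\kappa+\kappa'(|\cos\theta|+\alpha^{-1})\big].$$

*(c) Suppose that $r^2\ge10^5E$, $r\le3.6\times10^{-4}$, $|\cos\theta|\ge0.42$ and $\rho\le0.0082$. Then the hypothesis of (b) holds, and $|\Delta|\le\rho\min(0.096,\,11.2\,r')$.*

*Proof.* Extend $Z$ outside the lap by solving (2) with $g=0$. Its incoming coefficient in the sense of Lemma 1 is $\zeta_-$, and its outgoing coefficient is $e^{-i\delta'}\zeta'$. Let $Z_0$ be the solution of Lemma 1 with the same incoming coefficient, and put $D=Z-Z_0$. Then

$$\frac{d|D|}{dt}\le\frac{|g|}2|D|+|g-g_0|\,|Z_0|.$$

Across either half-line, if $\int|g-g_0|\le\epsilon\le1.75\times0.026$ there, we obtain

$$|D_{\rm end}|\le M\big(|D_{\rm start}|+\epsilon|Z_{0,\rm start}|\big),\qquad M^2=73.\tag{9}$$

Thus $|D(0)|\le1.75M\kappa r$, while $|Z(0)|$ and $|Z_0(0)|$ are at most $Mr$. Since $2yp_y=-\operatorname{Im}Z^2$, Lemma 1 gives (a).

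Split $\zeta_-$ into its real and imaginary parts. Apply (4) to the first solution from $-\infty$ and to the second from $+\infty$. This gives $|Z_0(0)|\le Mr(|\cos\theta|+\alpha^{-1})$. A second use of (9) proves (b).

Under the hypotheses of (c), suppose first that (b) applies. It gives $|\Delta|\le0.096\rho$, so $15.2r\le r'\le0.009$. By (6), $\kappa'<0.026$ strictly and $\kappa\le\kappa'/15$. Substituting in (b) gives $|\Delta|\le3.9\kappa'\rho\le11.2r'\rho$.

It remains to show that (b) applies. At the right turning point replace $(Z,E)$ by $(qZ,q^2E)$, with $0<q\le1$, and adjust $x$ by (3). Call $q$ good if the resulting half-lap ends at a left turning point with $\kappa'\le0.026$. Small $q$ are good by Lemma 2 and (9). For every good $q$, estimate (9) gives $|r'/q-\rho|\le0.096\rho$. So $\kappa'<0.026$ strictly, and $a'$ is locally bounded away from zero. The good values therefore form an open and closed subset of $(0,1]$, and $q=1$ is good. ∎

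When $\psi$ and the error terms are small, the return map reduces to $u'=f(u)$, where

$$f(u)=u+\frac1{\sqrt2}\ln(\alpha|\cos u|),\qquad\frac{\ln\alpha}{\sqrt2}=2.61200\ldots\tag{10}$$

We have $f(u+\pi)=f(u)+\pi$. On $(-\pi/2,\pi/2)$ the function $f$ is concave. Its maximum there is $\pi+0.0373\ldots$, attained at $\arctan\sqrt2=0.9553\ldots$

## IV. The time evolution of the trajectories after selectivity

We use the regions of [5]. The top and bottom wells are bounded by $y=\pm1/2$, and a trajectory exits when it reaches $x=0$. Ensembles carry the flux measure, which is the restriction of the symplectic form to a surface of section and is preserved by the flow [12]. We consider three quantities.

1. **Shortest exit time.** $T(E)$ is the infimum of the exit times over all initial conditions with $H=E$, $x>0$ and $|y|\ge1/2$.

2. **Ratio of the trajectories that exit.** Let $\Sigma=\{H=E,\ x>0,\ y=1/2\}$, with measure $dx\,dp_x$ on each of its two halves. One half enters the top well and the other leaves it. $R(t)$ is the fraction of $\Sigma$ that has exited by time $t$.

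3. **Incoming flux.** This is the disc $\{H=E,\ x=0,\ p_x>0\}=\{r^2<2E\}$, with measure $dy\,dp_y$. Its total mass is $2\pi E$.

**Theorem.** *There are constants $c,C,E_0>0$ such that the following hold for $0<E<E_0$, with $\ell=\ln(1/E)$.*

*(i) The shortest exit time satisfies*

$$\Big|T(E)-\frac{\ell^2}{12\pi}\Big|\le C\ell.$$

*This remains true if $|y|\ge1/2$ is replaced by $|y|\ge d$ for any fixed $d\in(0,1/2]$, with constants depending on $d$.*

*(ii) The exit ratio satisfies*

$$\begin{aligned}R(t)&=0&&\text{for }t<T(E),\\R(t)&\le CE\,(1+t-T(E))&&\text{for }t\ge T(E),\\R(t)&\ge cE&&\text{for }t\ge T(E)+C\ell.\end{aligned}$$

*(iii) For each of the two wells, a fraction at least $c$ of the incoming flux selects that well at a time between $T(E)$ and $T(E)+C\ell$.*

Because $d$ is arbitrary, the lower bound in (i) holds for every ensemble that stays a fixed distance from the axis as $E\to0$, however it is sampled. According to the computations in [4, 5], the top periodic orbit dividing surface has this property.

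The proof has five steps. Step 1 gives the lower bound in (i). Steps 2–4 construct trajectories that attain it. Step 5 treats the exit ratio.

### Step 1. No trajectory is faster

By time reversal, consider a trajectory that leaves $x=0$ and stays in $x>0$ until $|y|\ge d$. Fix a small $r_*<d$, and stop the trajectory when $r$ first equals $r_*$. Number by $n=1,\dots,N$ the left turning points that follow the last left end with $r^2<10^5E$. Put $L=\ell/(2\sqrt2)$. By Lemma 2,

$$u_1=-L+O(1),\qquad u_N=O(1).$$

By (6) and Lemmas 3 and 4, we can make $\delta$, $\delta'$ and $|\Delta|/r$ as small as we wish on these laps by decreasing $r_*$.

Let $G_n=r_{n+1}/r_n$. If $G_{n-1}\ge2$, then $|\operatorname{Im}S\zeta_-|\le r/\alpha$ gives $|\theta_n-u_n|\le0.013$. If also $G_n\ge2$, Lemma 4(b) gives

$$u_{n+1}\le\bar f(u_n+0.013)+0.014,\qquad\bar f(u):=\sup_{v\le u}f(v).\tag{11}$$

Define a sequence by $v_{j+4}=v_j+3\pi$ and

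$$(v_0,v_1,v_2,v_3)=(0.1,\ \pi-0.4,\ 2\pi-0.95,\ 3\pi-1.7).$$

By (10), the four values $\bar f(v_j+0.013)$ are at most

$$\pi-0.42,\qquad2\pi-0.97,\qquad3\pi-1.83,\qquad3\pi+0.04.$$

Thus $\bar f(v_j+0.013)+0.014<v_{j+1}$ for all $j$. Also $v_{j+1}-v_j\ge1.8$ and $v_{j+2}-v_j>4$.

Choose the least $j$ with $u_1,u_2\le v_{j+1}$. We claim that $u_n\le v_{j+n}$ for all $n\le N$. The induction step has three cases.

- If $G_n<2$, then $u_{n+1}<u_n+0.5$.
- If $G_{n-1}<2$, then $u_{n+1}<u_{n-1}+3.6$, because $G_n\le70$.
- Otherwise (11) applies.

Consequently,

$$u_n\le-L+\frac{3\pi}4n+O(1),\qquad N\ge\frac{4L}{3\pi}-O(1).$$

The time between the two right turning points adjacent to the $n$th left turning point is $2\hat\tau_n+O(1)=-u_n+O(1)$. Summing over the first $4L/(3\pi)-O(1)$ values of $n$, we find that the total time is at least

$$\frac{2L^2}{3\pi}-O(L)=\frac{\ell^2}{12\pi}-O(\ell).\tag{12}$$

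### Step 2. A four-step cycle attains this rate

Define intervals $I_n$ by $I_{n+4}=I_n+3\pi$ and the table below. The last column follows from the values of (10) at the endpoints and at its maximum.

| $n$ | $I_n$ | An interval containing $f(I_n)$ |
|---|---|---|
| $-4$ | $[0.027,\ 0.041]-4\pi$ | $[-0.5029,\ -0.4891]-3\pi$ |
| $-3$ | $[-0.504,\ -0.488]-3\pi$ | $[-1.1275,\ -1.1053]-2\pi$ |
| $-2$ | $[-1.130,\ -1.100]-2\pi$ | $[0.8797,\ 0.9531]-2\pi$ |
| $-1$ | $[0.870,\ 0.965]-2\pi$ | $[0.0301,\ 0.0374]-\pi$ |

A left turning point has *type $n$* if $r^2\ge10^5E$, $u\in I_n$ and $|\psi|\le0.002$. Lemma 4(c) applies to each complete lap in this step. It gives $|r'-\rho|\le|\Delta|$ and

$$|\psi'|\le\alpha^{-2}|\tan\theta|+\arcsin(|\Delta|/\rho)+|\delta'|.\tag{13}$$

*The laps that start at type $n\le-3$.* Here (6) and Lemma 4(c) give $r,r'\le2\times10^{-5}$. Therefore $|\delta|,|\delta'|\le10^{-4}$, $|\Delta|/\rho\le0.00023$ and $|\theta-u|\le0.0021$. It follows that

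$$|u'-f(u)|\le0.0015|\tan u|+0.0005.$$

In the four rows of the table this error is at most $0.0006$, $0.0014$, $0.0037$ and $0.0027$, respectively. Hence $u'\in I_{n+1}$. By (13), $|\psi'|<0.002$. So type $n$ is followed by type $n+1$, until type $-2$ is reached.

*The lap that starts at type $-2$.* Now $r'\le3.6\times10^{-4}$ and $|\Delta|/\rho\le0.0041$. Thus $|u'-f(u)|\le0.007$, and again $u'\in I_{-1}$. The time errors on both sides of the new turning point are at most $0.0013$. By (13), $|\psi'|\le0.0068$.

*The next lap.* It starts with $u\in I_{-1}$ and $|\theta-u|\le0.0081$. The last row of the table gives

$$\rho=24\sqrt2\,e^{\sqrt2(v+\chi)}\quad\text{with}\quad v+\pi\in[0.021,\,0.046].$$

Hence $0.0078\le\rho\le0.0082$. By Lemma 4(c), this lap ends at a left turning point whose amplitude lies between $\rho/(1+11.2\rho)$ and $1.096\rho$. At that point,

$$0.00717\le r\le0.009,\qquad|u+\pi|\le0.12.$$

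Both adjacent time errors are at most $0.024$, and (13) gives $|\psi|\le0.122$. Thus $|\theta+\pi|<0.27$. By Lemma 4(a), the following right turning point has

$$2yp_y\ge r^2(37.3-730r)>0.0016.\tag{14}$$

Along this sequence $u_n=3\pi n/4+O(1)$. If it starts with $r$ of order $\sqrt E$, the sum that led to (12) shows that (14) is reached after a time $\ell^2/(12\pi)+O(\ell)$.

### Step 3. The cycle leads into a well

Beyond (14) the amplitude is too large for the return map. We use a convexity argument instead.

**Lemma 5.** *Let $E\le10^{-9}$. Suppose that $p_x=0$, $x\ge1.4999$, $|y|<1/2$ and $2yp_y\ge0.0016$. Then the trajectory reaches $|y|=1/2$ within a uniformly bounded time, without meeting $x=0$.*

*Proof.* By symmetry we take $y,p_y>0$. While $0<y<1/2$ and $x\geq 0$, put

$$s=y^2,\qquad X=x+\tfrac12,\qquad\eta=\frac y{1-s},\qquad\Psi=X\eta,\qquad d\sigma=X^2dt.$$

Since $\eta$ is a convex function of $y$,

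$$\ddot\eta\ge\eta(1+s)\Big(4x-\frac1{1-s}\Big).$$

Differentiation gives $X^5\Psi_{\sigma\sigma}=X^2\ddot\eta+X\eta\ddot x-2\eta p_x^2$. Using (2) and (3), and discarding a nonnegative multiple of $p_y^2$, we obtain

$$\Psi_{\sigma\sigma}\ge\frac P{X^6}\Psi,\qquad P=P_0+sP_1-4E,\tag{15}$$

where

$$P_0=\tfrac13+\tfrac{20}3(x-\tfrac12)^2(x-0.35),$$

$$P_1=4x^3+2x^2-7x+\tfrac52-s\Big(\frac{2X^2}{1-s}+\tfrac12-3x\Big).$$

For $s\le1/4$ we have $P_1\ge4x^3+\frac43x^2-\frac{83}{12}x+\frac{53}{24}$. This cubic is positive on $[0,0.35]$ and exceeds $-0.63$ for all $x\ge0$. We need three facts about $P$.

(A) *If $x\ge0.075$, then $P>0$.* On $[0.075,0.35]$ we have $P_0>0.002$ and $P_1>0$. For larger $x$ we have $P_0\ge1/3$ and $sP_1>-0.16$.

(B) *If $x\le0.075$ and $\Psi\ge0.103$, then $x>0.054$ and $P>0$.* Here $s>0.03$. Equation (3) gives $s(1-4x)\le8x^2+2E$, so $x>0.054$. Moreover $sP_1\ge s(\frac52-7x-\frac76s)$, and this bound increases with $s$. Hence

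$$P\ge P_0+0.03(2.465-7x)-4E.$$

The right side increases with $x$ on this range and exceeds $0.003$ at $x=0.054$.

(C) *If $0.08\le x\le1.51$ and $\Psi\le0.103$, then $P\ge X^6/9$.* For $x\ge0.35$ we have $s<0.015$, so $P\ge0.97P_0$ on the whole range. The derivative of $P_0/X^6$ has the sign of $-20X^3+76X^2-90X+32$. Its only interior minimum is $0.122\ldots$, near $X=1.385$, and the endpoint values are larger. This proves (C).

Initially $\Psi\Psi_\sigma=\eta\dot\eta\ge yp_y\ge0.0008$. By (A), $\Psi$ is convex and increasing in $\sigma$ while $x\ge0.08$. We claim that $\Psi>0.103$ if $x$ ever reaches $0.08$.

Suppose not. Then $s\le(0.103/X)^2$ up to that time. Since $(4x-1)/X^2\le4/3$, equation (3) gives

$$p_x^2\le0.0144-2U\le\tfrac{16}3(b_1-x)\big[x^2+0.0012(x+b_1)\big],\qquad b_1=1.5012.$$

In particular $x\le b_1$, so (C) applies. The elapsed value of $\sigma$ is at least

$$\int_{0.08}^{1.4999}\frac{X^2\,dx}{\sqrt{\frac{16}3(b_1-x)[x^2+0.0012(x+b_1)]}}>2.35.$$

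To check this bound, omit the term $0.0012(x+b_1)$ and extend the integral to $b_1$. The substitution $x=b_1\operatorname{sech}^2w$ then gives $2.472\ldots$. Restoring the upper limit costs less than $0.084$. Restoring the omitted term costs less than $0.032$, as one sees from $(1+z)^{-1/2}\ge1-z/2$ after splitting at $x=1/4$.

Let $\Psi_0$ and $W_0$ be the initial values of $\Psi$ and $\Psi_\sigma$. By (15) and (C),

$$\Psi^2\ge\Big(\Psi_0\cosh\frac\sigma3+3W_0\sinh\frac\sigma3\Big)^2\ge6\Psi_0W_0\sinh\frac{2\sigma}3>0.0109>0.103^2.$$

This contradiction proves the claim.

By (A) and (B), $\Psi$ remains convex and increasing, and $x>0.054$, for as long as $y<1/2$. Thus $\Psi^2\ge0.0016\,\sigma\ge0.0004\,t$. But $\Psi$ is bounded on this part of the energy surface. So $y$ reaches $1/2$ in bounded time. ∎

### Step 4. The cycle captures a definite fraction of the incoming flux

Put $w=\zeta/\sqrt{2E}$. Then

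$$u=\frac1{2\sqrt2}\ln(|w|^2-1)+c_E,\qquad c_E=\frac1{2\sqrt2}\ln\frac E{576}-\chi.$$

On compact subsets of $|w|>1$, equation (5) gives $\kappa=O(\sqrt E)$. When both ends of a lap lie in such a set, Lemma 4(b) gives

$$w'=\Phi(w)+o(1),\qquad\Phi(w)=S(e^{-iu}w),$$

as $E\to0$. The map $\Phi$ is a homeomorphism from $\{|w|>1\}$ onto $\{|S^{-1}w|>1\}$.

Call a compact arc *admissible of height $A$* if it has the following properties.

- It joins $|w|=1$ to $|w|=A$ through the open annulus between these circles.
- It satisfies $|\operatorname{Im}w|\le A/200$.
- Apart from its inner endpoint, it is the image under an iterate of $\Phi$ of a part of the real segment $(1,40]$, with all intermediate images in $|w|>1$.

Real segments give admissible arcs of all heights in $[8,40]$. We show that an admissible arc of height $A\ge8$ yields one of height $5A$.

Take points of the arc with moduli $A$ and $A/2$. Their values of $u-\arg w$ differ, modulo $\pi$, by an amount between $0.47$ and $0.53$. If both images had modulus at most $5A$, these values would lie within $0.125$ and $0.252$ of $\pi/2$ modulo $\pi$. That is impossible, so one image has modulus greater than $5A$.

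Near the inner endpoint $u\to-\infty$ while $\arg w$ converges. Hence $e^{-iu}w$ is imaginary at points with $|w|$ arbitrarily close to $1$, and these points have images of modulus less than $1$. The image of the arc therefore contains a subarc crossing from $|w|=1$ to $|w|=5A$. On it, $|\operatorname{Im}w|\le A/\alpha<5A/200$. Thus every height $A\ge8$ occurs.

Choose the least $A\ge300$ for which $u=0.034-\pi$ modulo $3\pi$. The outer endpoint of an admissible arc of this height has $|\psi|<0.0051$. Its image has $|u'-f(u)|<0.0002$ and $|\psi'|<10^{-4}$. By the first row of the table, this image is interior to the set of points of some type $n$, and $n\le-3$ for small $E$.

We have obtained an orbit $w_0,\dots,w_m$ of $\Phi$ in $|w|>1$, with $|S^{-1}w_0|<1$ and with $w_m$ interior to a type. These conditions are open, and they involve $E$ only through $c_E$ modulo $6\pi$. They therefore hold on a disc about $w_m$. By compactness, the radius of this disc, the number $m$ and the margins in all the inequalities can be bounded uniformly in $E$.

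Follow the true trajectories backward from this disc. By Lemma 2 and (9), the left end that precedes a turning point $w$ has amplitude $\sqrt{2E}\,(|S^{-1}w|+o(1))$. So for small $E$ these trajectories follow $\Phi^{-1}$ for $m$ laps. One lap earlier, $r^2/(2E)$ is less than $1$ by a fixed margin. That left end is therefore at $x=0$, with $p_x$ at least a constant times $\sqrt E$. These $m+1$ laps take a time $O(\ell)$, by Lemma 3 and the inequality $\ddot x\ge4x$ for $0\le x\le1/2$.

On the section $p_x=0$ the flux measure is $dy\,dp_y$. The map $Z\mapsto\zeta$ preserves it, being a rotation through an angle that depends only on $r$. The disc thus carries flux at least a constant times $E$, which is a fixed fraction of $2\pi E$.

By Steps 2 and 3, all these trajectories reach a well by the time $\ell^2/(12\pi)+O(\ell)$. Together with (12) and time reversal, this proves (i). The symmetry $Z\mapsto-Z$ then gives (iii).

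### Step 5. The ratio of the trajectories that exit

For an incoming trajectory, let $N_t$ be the number of crossings of $y=1/2$ made by time $t$ and before any return to $x=0$. Trajectories tangent to either surface form a null set. Time reversal and conservation of flux give

$$|\Sigma|\,R(t)=\int_{r^2<2E}N_t\,dy\,dp_y.\tag{16}$$

The total flux $|\Sigma|$ has a finite positive limit as $E\to0$. We have $N_t=0$ for $t<T(E)$, and (iii) gives the lower bound in (ii).

For the upper bound, suppose that $y=1/2$ and $\dot y=\ddot y=\dddot y=0$. Then $x=1/3$ and $p_x=p_y=0$. This is impossible for $E\ge0$, since $V(1/3,1/2)<0$. By compactness and Rolle's theorem, there is a $t_0>0$, independent of $E\in[0,1]$, such that any time interval of length $t_0$ contains at most three crossings. Hence $N_t\le C(1+t-T(E))$ for $t\ge T(E)$. Substitution in (16) completes the proof of the theorem. ∎

## V. Conclusions

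We have given a rigorous description, valid for all times, of the exit of trajectories after selectivity at energies just above the upper saddle.

1. **Delay.** No trajectory from a well exits before the time $\ln^2(1/E)/(12\pi)-O(\ln(1/E))$, and this bound is attained. Along the fastest trajectories, the time between successive right turning points changes by about $3\pi$ every four laps.

2. **Trapping.** Soon after this delay the exit ratio is at least of order $E$. At all times it is at most of order $E(1+t)$. Most of the ensemble therefore remains in the wells and the channel for a time of order at least $1/E$.

3. **Selectivity.** The same delay precedes the first visit to a well. A fraction of the incoming flux that does not vanish with $E$ arrives with this minimal delay, up to $O(\ln(1/E))$.

The theorem is asymptotic, and we have not computed $c$, $C$ or $E_0$. At the lowest energy displayed in [5], $E=5\times10^{-5}$, the leading term is about $2.6$ and the correction cannot be neglected. We make no claim about the high energy regime of [5].
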